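\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\SG}{\mathfrak S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Not}{\medskip\noindent{\bf Notation: }}
\newcommand{\Obs}{\medskip\noindent{\bf Remark: }}
\newcommand{\Ex}{\medskip\noindent{\bf Example: }}

\begin{document}

\title{Coordinate rings of third secant varieties of Segre-Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\begin{quote} ABSTRACT. The homogeneous coordinate ring of the secant line variety of a Segre-Veronese variety was decomposed into irreducible representations by Raicu (see \cite{Ra}). We solve the same problem for the third secant variety, with no restriction on the number of factors, on their dimensions or on the degrees. Every multiplicity turns out to be a sum, without signs, of dimensions of spaces of $SL_2$-invariants. The proof rests on certain ``diagrams'', which describe the polynomials in three points having prescribed orders of vanishing along the diagonals.
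\end{quote}}

\section{Introduction}

The subject of this paper is the ring of polynomial functions on the tensors, possibly partially symmetric, of border rank at most three. These tensors form the cone over the third secant variety $\sigma_3(X)$ of a Segre-Veronese variety $X$.

A product of general linear groups acts on the coordinate ring of each secant variety $\sigma_r(X)$, and a basic problem is to find the multiplicities of the irreducible representations in this ring. They determine the Hilbert function, and they tell how many copies of each representation lie in the ideal. Such questions come up in Algebraic Geometry (\cite{LM}, \cite{LW}), Algebraic Statistics (\cite{GSS}), Complexity Theory, where one is interested in the orbit closure of the unit tensor (\cite{BI}), and Quantum Information (\cite{WDGC}).

For $r=1$, and for matrices, the answer is classical. For $r=2$ it was found in \cite{Ra}, where the hope of a similar picture for higher secant varieties is also expressed; the tangential variety is treated in \cite{OR}. For $r=3$, the ideal of a Segre product of three factors is determined in \cite{LW}, with the help of a computer calculation for $\PP^2\times\PP^2\times\PP^2$, and set-theoretic equations for any number of factors are given in \cite{Qi}. As far as we know, no general formula for the multiplicities was available for any $r\geq 3$.

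Here we give one for $r=3$ and for all Segre-Veronese varieties (Theorem \ref{main}). If $X$ has $n$ factors, a multiplicity in degree $m$ is a sum over the partitions of $m$ with at most three parts. Each term counts the invariants of $n+3$ binary forms of explicit degrees, with a symmetry condition when two parts are equal. The terms with at most two parts add up to the formula of \cite{Ra}. We do not determine the minimal generators of the ideal.

The method is as follows. As in \cite{LM} and \cite{Ra}, we evaluate a form on a sum of three points of the cone over $X$ and split the result into multihomogeneous components. The first nonzero component, in a suitable order, vanishes to a prescribed order where two of the points coincide (Proposition \ref{upper}). This kind of filtration is not new. In one variable it is the one used in \cite{SF}, and for binary forms it corresponds to the identity of O'Hara and Zeilberger (\cite{Ze}); for tautological sheaves on Hilbert schemes of surfaces it is studied in \cite{Sc}. We identify the highest weight vectors satisfying the vanishing conditions with invariants of $SL_2$ (Proposition \ref{sl2}), in the spirit of the Cox-Nagata rings of \cite{SX}. The main point is then to prove that these conditions are also sufficient, in every degree and even for the Segre embedding, where no positivity is available. This is done in Sections \ref{diagrams} and \ref{ring} by lowering the degree one unit at a time.

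As consequences we describe the moment polytope of $\sigma_3(X)$ (Corollary \ref{polytope}), and we find the degree of the generators of a natural sequence of ideals supported on $\sigma_2(X)$ (Corollary \ref{ideals}).

\section{Preliminaries}\label{prelim}

We work over an algebraically closed field $K$ of characteristic zero. Fix vector spaces $V_1,\ldots,V_n$ of finite dimension at least $2$ and positive integers $d_1,\ldots,d_n$, and set
$$G=GL(V_1)\times\cdots\times GL(V_n),\qquad W=\Sym^{d_1}V_1\otimes\cdots\otimes\Sym^{d_n}V_n.$$
By a \emph{point} we mean an element $x\in V_1^*\times\cdots\times V_n^*$. Evaluation at $x$ is a linear form $\phi(x)\in W^*$.

\begin{defi} The ``Segre-Veronese variety'' $X\subset\PP(W^*)$ is the set of the classes of the nonzero $\phi(x)$. The ``$r$-th secant variety'' $\sigma_r(X)$ is the closure of the union of the spans of $r$ points of $X$. We denote by $R=\bigoplus_m R_m$ the ring $\Sym(W)/I(\sigma_3(X))$.
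\end{defi}

\Not
\begin{itemize}
\item $P$ is the ring of polynomials in three points $x_c=(x_{1,c},\ldots,x_{n,c})$, $c=1,2,3$. For $\nu\in\NN^3$, $P_\nu\subset P$ is the part of degree $d_i\nu_c$ in $x_{i,c}$ for all $i$ and $c$.
\item The letters $a,b,c$ index the three points, and they are distinct when they appear together. The letters $i,j,l$ index the factors.
\item $\SG_3$ acts on $P$ by permuting the points, and $\SG_\nu$ is the stabilizer of $\nu$.
\item A \emph{partition} $\mu$ of $m$ is always a triple $\mu_1\geq\mu_2\geq\mu_3\geq0$ with sum $m$.
\item $\lambda=(\lambda^1,\ldots,\lambda^n)$ is a highest weight of a polynomial representation of $G$, and $S_\lambda V=S_{\lambda^1}V_1\otimes\cdots\otimes S_{\lambda^n}V_n$.
\item $r_+=\max(r,0)$. We set $U_r=\Sym^r(K^2)$ for $r\geq0$ and $U_r=0$ for $r<0$.
\end{itemize}

\begin{defi} The ``components'' of $f\in R_m$ are the polynomials $f_\nu\in P_\nu$ given by
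\begin{equation}\label{components}
f\big(p_1\phi(x_1)+p_2\phi(x_2)+p_3\phi(x_3)\big)=\sum_{\nu_1+\nu_2+\nu_3=m}p_1^{\nu_1}p_2^{\nu_2}p_3^{\nu_3}f_\nu .
\end{equation}
\end{defi}

The maps $f\mapsto f_\nu$ are $G$-equivariant, and $\SG_3$ permutes the components. Hence $f$ is determined by the components indexed by partitions.

Next we recall the highest weight vectors of $P$. Choose a basis $v_{i,1},v_{i,2},\ldots$ of $V_i$. For a cyclic permutation $(a,b,c)$ of $(1,2,3)$ put
$$\xi_{i,c}=v_{i,1}(x_{i,c}),\qquad \eta_{i,c}=v_{i,2}(x_{i,c}),\qquad z_{i,c}=\xi_{i,a}\eta_{i,b}-\eta_{i,a}\xi_{i,b},$$
$$\zeta_{i,c}=\xi_{i,c}z_{i,c},\qquad w_{ij}=\zeta_{i,1}\zeta_{j,2}-\zeta_{i,2}\zeta_{j,1},\qquad D_i=\det\big(v_{i,r}(x_{i,c})\big)_{1\leq r,c\leq3}.$$
If $\dim V_i=2$, then $D_i$ is to be omitted everywhere and $\lambda^i_3=0$. We have $\zeta_{i,1}+\zeta_{i,2}+\zeta_{i,3}=0$, so $w_{ij}=\zeta_{i,a}\zeta_{j,b}-\zeta_{i,b}\zeta_{j,a}$ for every cyclic $(a,b,c)$.

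We need two classical facts of invariant theory (see for instance \cite{Ho}).
\begin{description}
\item[(F1)] The highest weight vectors of $P$ span the subalgebra generated by the $\xi_{i,c}$, the $z_{i,c}$ and the $D_i$. These have $GL(V_i)$-weights $(1)$, $(1,1)$ and $(1,1,1)$.
\item[(F2)] The $SL_2$-invariant polynomials in vectors $y_1,y_2,\ldots\in K^2$ are generated by the brackets $[y_iy_j]=\det(y_i,y_j)$. The highest weight vectors span the algebra generated by the brackets and the first coordinates of the $y_i$.
\end{description}

\Obs By (F2), the space of the polynomials of given degrees in the $y_i$ is a sum, and hence a direct sum, of irreducible modules of the form $\{\beta\tilde h\}$. Here $\beta$ is a fixed product of brackets, $h$ runs through the binary forms of a fixed degree, and $\tilde h$ is the polarization of $h$ whose multidegree is complementary to that of $\beta$.

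\section{Polynomials in three points}

\subsection{Leading components}

Let $\Delta_{ab}$ be the irreducible variety where $x_{i,a}$ and $x_{i,b}$ are proportional for all $i$, and let $\ord_{ab}$ be the order of vanishing at its generic point. This is a $G$-invariant valuation on $P$. For a multihomogeneous polynomial it can be computed in the affine chart where all $\xi_{i,c}$ equal $1$; there it is the order along the linear subspace $x_a=x_b$.

\begin{lemma}\label{even} If $0\neq g\in P_\nu$ is fixed by the transposition $(ab)$, then $\ord_{ab}g$ is even.
\end{lemma}

\begin{proof} In the chart, write $g$ in the coordinates $x_a-x_b$, $x_a+x_b$, $x_c$. It is an even function of $x_a-x_b$.
\end{proof}

\begin{defi} For a partition $\mu$ we set
$$M_\mu=\{g\in P_\mu\;|\;\ord_{ab}g\geq2\min(\mu_a,\mu_b)\hbox{ for all }a\neq b\},\qquad H_\mu=M_\mu^{\SG_\mu}.$$
\end{defi}

We order the partitions of $m$ by declaring $\nu\prec\mu$ if $\nu_3<\mu_3$, or if $\nu_3=\mu_3$ and $\nu_2<\mu_2$. Arbitrary triples are compared after sorting. Moving two entries of a triple further apart, while keeping their sum, gives a strictly earlier triple.

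\begin{defi} For a partition $\mu$ of $m$, we denote by $R^\mu$ the $G$-module of the $f\in R_m$ such that $f_\nu=0$ for all $\nu\prec\mu$.
\end{defi}

\begin{propos}\label{upper} If $f\in R^\mu$, then $f_\mu\in H_\mu$.
\end{propos}

\begin{proof} The invariance under $\SG_\mu$ is clear, and we may assume $f_\mu\neq0$. Let $N=\mu_a+\mu_b$ and $h=\min(\mu_a,\mu_b)$. The coefficient of $p_c^{\mu_c}$ in (\ref{components}) is a nonzero form $F$ of degree $N$ in $p_a,p_b$, and it is divisible by $(p_ap_b)^h$ because $f\in R^\mu$. Work in the affine chart. From
$$p_a\phi(x_a)+p_b\phi(x_b)=(p_a+p_b)\phi(x_a)+p_b\big(\phi(x_b)-\phi(x_a)\big)$$
we get $F=\sum_r(p_a+p_b)^{N-r}p_b^rF_r$, where $F_r$ has order at least $r$ along $x_a=x_b$.

Let $e$ be the least order of a coefficient of $F$. If $e\leq N$, the part of $F$ of degree $e$ in $x_b-x_a$ is a nonzero form of degree $N$ divisible by both $(p_a+p_b)^{N-e}$ and $(p_ap_b)^h$, so $e\geq2h$. If $e>N$ the same inequality is trivial. Since $f_\mu$ is a coefficient of $F$, we are done.
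\end{proof}

\subsection{Highest weight vectors}

In this subsection we decompose $M_\mu$ and $H_\mu$. By (F1) we only have to consider weights $\lambda$ such that each $\lambda^i$ has size $d_im$ and at most three parts.

\begin{defi}\label{degrees} For such a $\lambda$ and for a partition $\mu$ of $m$ we set
$$\rho_i=\lambda^i_2-\lambda^i_3-\sum_{c=1}^3(\lambda^i_2-d_i\mu_c)_+\qquad(i=1,\ldots,n),$$
$$\delta_c=\sum_{i=1}^n\big(\min(\lambda^i_2,d_i\mu_c)+\lambda^i_3\big)-2\sum_{b\neq c}\min(\mu_b,\mu_c)\qquad(c=1,2,3).$$
\end{defi}

Notice that $\delta_a=\delta_b$ whenever $\mu_a=\mu_b$.

\begin{propos}\label{sl2} Let $M_{\mu,\lambda}$ be the space of the highest weight vectors of weight $\lambda$ in $M_\mu$.
\begin{enumerate}
\item $M_{\mu,\lambda}$ is spanned by monomials in the $\xi_{i,c}$, $z_{i,c}$, $D_i$, $w_{ij}$ which, for each $c$, have at least $2\min(\mu_a,\mu_b)$ factors among the $z_{i,c}$, $D_i$, $w_{ij}$.
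\item There is an isomorphism
$$M_{\mu,\lambda}\simeq\big(U_{\rho_1}\otimes\cdots\otimes U_{\rho_n}\otimes U_{\delta_1}\otimes U_{\delta_2}\otimes U_{\delta_3}\big)^{SL_2},$$
under which $\SG_\mu$ acts by permuting the last three factors.
\end{enumerate}
\end{propos}

\begin{proof} Consider a monomial of weight $\lambda$ in the generators of (F1) which lies in $P_\mu$. The exponent of $D_i$ is $\lambda^i_3$, and the exponents of $z_{i,1},z_{i,2},z_{i,3}$ add up to $\lambda^i_2-\lambda^i_3$. The exponent of $\xi_{i,c}$ minus that of $z_{i,c}$ is $d_i\mu_c-\lambda^i_2$. Therefore the highest weight vectors of weight $\lambda$ in $P_\mu$ form the space $\Pi\cdot L$, where
$$\Pi=\prod_iD_i^{\lambda^i_3}\prod_{i,c}\xi_{i,c}^{(d_i\mu_c-\lambda^i_2)_+}z_{i,c}^{(\lambda^i_2-d_i\mu_c)_+}$$
and $L$ consists of the polynomials of degree $\rho_i$ in $\zeta_{i,1},\zeta_{i,2},\zeta_{i,3}$ for each $i$. If some $\rho_i$ is negative there is nothing to prove. Otherwise put
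$$\rho=\sum_i\rho_i,\qquad e_c=2\min(\mu_a,\mu_b)-\sum_i\big(\lambda^i_3+(\lambda^i_2-d_i\mu_c)_+\big).$$
The last sum is $\ord_{ab}\Pi$. Hence $M_{\mu,\lambda}=\Pi\cdot(L_1\cap L_2\cap L_3)$, where $L_c\subset L$ is defined by $\ord_{ab}\geq e_c$. Moreover Definition \ref{degrees} gives
\begin{equation}\label{delta}\delta_c=\rho-e_a-e_b.\end{equation}

Let $q_1^0=(1,0)$, $q_2^0=(0,1)$, $q_3^0=(-1,-1)$, and define vectors $y_i$ by $\zeta_{i,c}=[q^0_cy_i]$. Their $2n$ coordinates are algebraically independent, so $SL_2$ acts on $L$, and $w_{ij}=[y_iy_j]$. In the affine chart the $\zeta_{i,c}$ are linear coordinates transverse to $x_a=x_b$, while the $\zeta_{i,a}$ are independent on it. So, if we write the elements of $L$ in the variables $\zeta_{i,c},\zeta_{i,a}$, then $L_c$ is spanned by the monomials of degree at least $e_c$ in $\zeta_{1,c},\ldots,\zeta_{n,c}$. In particular $L_c$ is a sum of weight spaces of a maximal torus of $SL_2$, and it is the direct sum of its intersections with the summands of any decomposition of $L$ into submodules.

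Use the decomposition in the Remark of Section \ref{prelim}. If $\beta$ is a product of $k$ brackets, then $\beta\tilde h\in L_c$ if and only if $h$ is divisible by $[q^0_cy]^{(e_c-k)_+}$. The three linear forms $[q^0_cy]$ are pairwise coprime. It follows that $L_1\cap L_2\cap L_3$ is spanned by the monomials of degrees $\rho_i$ having $k$ factors $w_{ij}$ and, for each $c$, $r_c$ factors $\zeta_{i,c}$, where
$$s_c:=k+r_c-e_c\geq0\qquad(c=1,2,3).$$
This proves the first statement.

Now take three more variable vectors $q_1,q_2,q_3\in K^2$, and consider a product of brackets of degree $\rho_i$ in $y_i$. Suppose that it has $k$ factors $[y_iy_j]$ and $r_c$ factors $[q_cy_i]$, so that $\rho=2k+r_1+r_2+r_3$. By (\ref{delta}), it has degree $\delta_c$ in $q_c$ for all $c$ if and only if the exponent of $[q_aq_b]$ is $s_c$ for all $c$. Since $[q^0_aq^0_b]=1$ for cyclic $(a,b,c)$, (F2) shows that
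$$F\longmapsto\Pi\cdot F(y_1,\ldots,y_n,q^0_1,q^0_2,q^0_3)$$
maps the invariants of multidegree $(\rho_1,\ldots,\rho_n,\delta_1,\delta_2,\delta_3)$ onto $M_{\mu,\lambda}$. The map is injective, because $(q_1^0,q_2^0,q_3^0)$ has a dense orbit under $SL_2\times(K^*)^3$.

Finally, take a transposition in $\SG_\mu$. Besides permuting the indices, it multiplies the product of brackets by $(-1)^{s_1+s_2+s_3}$. It changes the sign of each $z_{i,c}$, $\zeta_{i,c}$, $D_i$ and $w_{ij}$, again up to permuting the indices. So it multiplies $\Pi$ by $(-1)^{e_1+e_2+e_3}$ and the rest of the image by $(-1)^{k+r_1+r_2+r_3}$. The total signs agree, hence the map is $\SG_\mu$-equivariant.
\end{proof}

\section{Diagrams}\label{diagrams}

The goal of this section is Proposition \ref{split}, which obtains each element of $M_\mu$ from a suitable polynomial in four points. The partition $\mu\neq0$ is fixed throughout.

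\subsection{Essential diagrams}

\begin{defi} A ``piece'' is one of the following $G$-submodules of $P$:
\begin{itemize}
\item an ``edge'' $E^i_{ab}$, generated by $z_{i,c}$, which we also call an $ab$-edge of the factor $i$;
\item a ``triangle'' $T^i$, generated by $D_i$, or $T^{ij}$ with $i\neq j$, generated by $w_{ij}$.
\end{itemize}
A piece ``occupies'' $(i,c)$ if its elements involve $x_{i,c}$, in which case they are linear in it. The edge $E^i_{ab}$ ``covers'' the pair $\{a,b\}$, and a triangle covers all three pairs.
\end{defi}

The elements of a piece vanish on $\Delta_{ab}$ for each pair $\{a,b\}$ that it covers.

\begin{defi}\label{diagram} A ``diagram'' is a multiset $\Gamma$ of pieces such that:
\begin{enumerate}
\item the number $u_{i,c}$ of the pieces occupying $(i,c)$ is at most $d_i\mu_c$;
\item each pair $\{a,b\}$ is covered by exactly $2\min(\mu_a,\mu_b)$ pieces.
\end{enumerate}
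If ``exactly'' is replaced by ``at least'' we speak of a ``weak diagram''. We denote by $[\Gamma]\subset M_\mu$ the part lying in $P_\mu$ of the ideal generated by the product of the pieces of $\Gamma$.
\end{defi}

\begin{defi} A diagram $\Gamma$ is ``superfluous'' if $[\Gamma]$ is contained in the sum of the $[\Gamma']$, where $\Gamma'$ runs through the diagrams with more triangles than $\Gamma$. Otherwise it is ``essential''.
\end{defi}

\Obs A triangle lies in the ideal generated by the $12$-edges of the factors it involves. So in a weak diagram with $t$ triangles we can replace the triangles in excess of $2\mu_3$ by $12$-edges, and then delete the surplus edges. Its space is therefore contained in a sum of spaces of diagrams with $\min(t,2\mu_3)$ triangles.

\begin{lemma}\label{span} $M_\mu$ is the sum of the $[\Gamma]$ with $\Gamma$ essential.
\end{lemma}

\begin{proof} Each monomial in Proposition \ref{sl2} belongs to the space of a weak diagram. These spaces are $G$-stable, so they span $M_\mu$. Now use the Remark and descending induction on the number of triangles.
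\end{proof}

\Not In a diagram, $\alpha_i,\beta_i,\gamma_i$ are the numbers of the $12$-, $13$- and $23$-edges of the factor $i$, $t$ is the number of triangles, and $t_i$ is the number of those involving $i$. Thus
$$u_{i,1}=\alpha_i+\beta_i+t_i,\qquad u_{i,2}=\alpha_i+\gamma_i+t_i,\qquad u_{i,3}=\beta_i+\gamma_i+t_i,$$
\begin{equation}\label{count}\sum_i\alpha_i=2\mu_2-t,\qquad\sum_i\beta_i=\sum_i\gamma_i=2\mu_3-t.\end{equation}

\begin{lemma}\label{moves} A diagram is superfluous in each of the following cases, where $i,j,l$ denote distinct factors:
\begin{enumerate}
\item[(a)] it contains $E^i_{ca}$, $E^i_{cb}$, $E^j_{ab}$, and $u_{j,c}<d_j\mu_c$;
\item[(b)] $\alpha_i>0$ and $\beta_i\neq\gamma_i$;
\item[(c)] it contains $T^{ij}$ and $E^l_{13}$, $u_{l,2}<d_l\mu_2$, and both $i$ and $j$ have a $12$-edge and have no $13$- or $23$-edge;
\item[(d)] it contains $E^i_{12}$, $E^i_{13}$, $E^i_{23}$ and $T^{jl}$.
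\end{enumerate}
\end{lemma}

\begin{proof} In all cases there is a $13$- or a $23$-edge, so $t<2\mu_3$. By the Remark it is enough to land in weak diagrams with more triangles.

Let $w'_{ij}=\eta_{i,1}z_{i,1}\zeta_{j,2}-\eta_{i,2}z_{i,2}\zeta_{j,1}$. It is obtained from $w_{ij}$ by a lowering operator of $\mathfrak{gl}(V_i)$, so it lies in $T^{ij}$. Expanding, one finds
\begin{align}
z_{i,2}z_{i,3}\,\zeta_{j,1}&=\eta_{i,1}w_{ij}-\xi_{i,1}w'_{ij},\label{id1}\\
w_{ij}\,\zeta_{l,2}&=w_{il}\,\zeta_{j,2}-w_{jl}\,\zeta_{i,2},\label{id2}\\
z_{i,1}z_{i,2}z_{i,3}\,w_{jl}&=w_{ij}w'_{il}-w'_{ij}w_{il}.\label{id3}
\end{align}
Write $V_{j,c}$ for the module of the linear forms in $x_{j,c}$. By Pieri's rule and (F1), the $G$-module $E^j_{ab}V_{j,c}$ is generated by $\zeta_{j,c}$ and $D_j$, and $E^i_{ca}E^i_{cb}$ lies in the module generated by $z_{i,a}z_{i,b}$ and $\xi_{i,c}D_i$. A product of modules belonging to different factors is generated by the products of their generators.

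(a) By (\ref{id1}) and its cyclic analogues, $E^i_{ca}E^i_{cb}E^j_{ab}V_{j,c}$ lies in the ideal generated by $T^i$, $T^j$ and $T^{ij}$. Replacing the three edges by any one of these triangles gives a diagram, since $u_{j,c}<d_j\mu_c$.

(b) Suppose $\beta_i>\gamma_i$. By (\ref{count}) some $j$ has $\gamma_j>\beta_j$. Then $u_{j,1}<u_{j,2}\leq d_j\mu_1$, and (a) applies with $c=1$. Suppose instead $\gamma_i>\beta_i$, and take $j$ with $\beta_j>\gamma_j$. If $\alpha_j>0$, the previous argument applies to $j$. If $\alpha_j=0$, then $u_{j,2}<u_{j,3}\leq d_j\mu_2$, and (a) applies with $c=2$.

(c) The module $T^{ij}E^l_{13}V_{l,2}$ is generated by $w_{ij}D_l$ and $w_{ij}\zeta_{l,2}$. The first generator leads to a weak diagram with one more triangle. By (\ref{id2}), the second leads to the two diagrams in which $T^{ij},E^l_{13}$ are replaced by $T^{il},E^j_{13}$ or by $T^{jl},E^i_{13}$. These have $t$ triangles and are superfluous by (b).

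(d) The only constituent of $(\bigwedge^2V_i)^{\otimes3}$ with at most two rows has weight $(3,3)$. Hence a highest weight vector of $E^i_{12}E^i_{13}E^i_{23}$ is either divisible by $D_i$ or proportional to $z_{i,1}z_{i,2}z_{i,3}$. In the first case we replace the three edges by $T^i$. In the second case, by (\ref{id3}), we replace the four pieces by $T^{ij}$ and $T^{il}$.
\end{proof}

\subsection{Cutting a diagram}

\Not From now on $c$ is the largest index with $\mu_c=\mu_1$, and $\mu'$ is the partition obtained by subtracting $1$ from $\mu_c$. We also set
$$B=\{b\neq c\;|\;\mu_b>0\hbox{ and }\mu_b\geq\mu_c-1\}.$$

\begin{defi}\label{cut} A ``cut'' of a diagram consists of two disjoint submultisets $A$ and $C$ of it such that:
\begin{enumerate}
\item for each $i$, the place $(i,c)$ is occupied by at most $d_i$ pieces of $A$, and by at most $d_i(\mu_c-1)$ pieces outside $A\cup C$;
\item for each $b\in B$, some piece of $A$ covers $\{b,c\}$;
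\item for each $b\neq c$, at most $(2-\mu_c+\mu_b)_+$ pieces of $A\cup C$ cover $\{b,c\}$.
\end{enumerate}
\end{defi}

We call two edges \emph{compatible} unless they belong to the same factor $i$ and $d_i=1$. A single piece, or a pair of compatible edges, satisfies the requirement on $A$ in item 1.

\begin{propos}\label{cuts} Every essential diagram has a cut.
\end{propos}

\begin{proof} We distinguish three cases.

\medskip\noindent{\bf If $c=1$.} By Lemma \ref{moves}(b) we have $u_{i,1}=u_{i,2}$ when $\alpha_i>0$, while $u_{i,1}\leq u_{i,3}$ when $\alpha_i=0$. Hence $u_{i,1}\leq d_i\mu_2\leq d_i(\mu_1-1)$, and we take $C=\emptyset$. If $B=\emptyset$, take $A=\emptyset$. If $B=\{2\}$, then $\mu_2>\mu_3$, so there is a $12$-edge, which we take as $A$.

If $B=\{2,3\}$, then $\mu=(k+1,k,k)$ with $k\geq1$. If there is a triangle, take it as $A$. Otherwise there are $2k$ $12$-edges and $2k$ $13$-edges. They cannot all belong to one factor with $d_i=1$, since $4k>k+1$. So some $12$-edge is compatible with some $13$-edge, and these two form $A$.

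\medskip\noindent{\bf If $c=2$.} Here $\mu=(h,h,k)$ with $h>k$. Define the excesses
$$\varepsilon_i=\big(u_{i,2}-d_i(h-1)\big)_+\leq d_i,\qquad\varepsilon=\sum_i\varepsilon_i,\qquad S=\{i\;|\;\varepsilon_i>0\}.$$
For $i\in S$ we have
\begin{equation}\label{excess}
u_{i,2}\geq\varepsilon_ih,\qquad\alpha_i=u_{i,2}-u_{i,3}+\beta_i\geq\varepsilon_i(h-k)+\beta_i .
\end{equation}

We claim that $\varepsilon\leq2$. Summing the second inequality over $S$ and using (\ref{count}) gives
$$\sum_{l\notin S}\beta_l\geq(\varepsilon-2)(h-k).$$
Suppose $\varepsilon\geq3$. Then some $l\notin S$ has a $13$-edge, and $u_{l,2}<d_lh$. Each $i\in S$ has a $12$-edge, so Lemma \ref{moves}(a) forces $\gamma_i=0$, and then Lemma \ref{moves}(b) forces $\beta_i=0$. Thus $\sum_{i\in S}(\alpha_i+t_i)\geq3h$ by (\ref{excess}). As only $2h$ pieces cover $\{1,2\}$, some triangle involves two factors of $S$. This contradicts Lemma \ref{moves}(c), and the claim is proved.

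There are at least two $12$-edges, and $\alpha_i\geq\varepsilon_i$. So we can choose two $12$-edges $E,E'$ of which at least $\varepsilon_i$ belong to the factor $i$, for each $i$. If $B=\{1\}$, take $A=\{E\}$ and $C=\{E'\}$.

It remains to treat $B=\{1,3\}$, that is $h=k+1\geq2$. Suppose first that there is a triangle whose removal leaves total excess at most $1$. Take it as $A$, and take as $C$ a $12$-edge of the factor with the remaining excess, if there is any. If there is no such triangle, one of the following holds.
\begin{itemize}
\item $\varepsilon\leq1$ and $t=0$. Choose a $23$-edge. A factor with $d_i=1$ has at most $h$ of the $2h$ $12$-edges, so some $12$-edge is compatible with the chosen one. These two form $A$, and $C$ is chosen as above.
\item $\varepsilon=2$ and no triangle involves a factor of $S$. If there were no $23$-edge, then $t=2k$ and $\sum_i\alpha_i=2$, whereas $\sum_{i\in S}\alpha_i=\sum_{i\in S}u_{i,2}\geq2h\geq4$. So there is a $23$-edge. If $E$ and $E'$ belong to the same factor $i$, then $d_i\geq\varepsilon_i=2$. Hence in any case one of them, say $E$, is compatible with the $23$-edge. These two form $A$, and $C=\{E'\}$.
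\end{itemize}

\noindent{\bf If $c=3$.} Here $\mu=(k,k,k)$. For each $i$, distribute the pieces occupying $(i,3)$ among $d_i$ \emph{boxes}, at most $k$ in each box. A triangle $T^{ij}$ lies in two boxes, of different factors. A box is \emph{full} if it holds $k$ pieces.

Match the $13$-edges with the $23$-edges, and call a matched pair a \emph{loop} if its two edges lie in the same box. Choose a matching with as few loops as possible. If a box contains a loop, then every pair meets that box, since otherwise an exchange of partners would reduce the number of loops. In particular all loops lie in one box.

By a \emph{block} we mean a triangle or a matched pair. There are $2k$ blocks, each takes at most two positions in the boxes, and at most $k/2$ of them are loops. It is enough to find two blocks, not both loops, which together meet all the full boxes: we then take as $A$ one that is not a loop, and as $C$ the other.

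There are at most four full boxes. If there are at most two, the choice is possible because only one box can contain loops. If there are three, some block meets two of them, since otherwise there would be at least $k+k+k/2$ blocks. We take that block and any block meeting the third box.

If there are four, every block takes two positions in them. Number them from $1$ to $4$ so that the $\ell\geq0$ loops lie in the first one, and let $n_{rs}$ be the number of the blocks joining the boxes $r$ and $s$. Counting positions gives
$$n_{34}=n_{12}+\ell,\qquad n_{24}=n_{13}+\ell,\qquad n_{23}=n_{14}+\ell.$$
So we are done if some $n_{1s}$ is positive. Otherwise $\ell=n_{23}=n_{24}=n_{34}=k/2$, and we show that this is impossible. The blocks that are not loops miss the first box, so they are triangles, and the last three boxes belong to three different factors. All $13$- and $23$-edges belong to the factor $i$ of the first box. Since $t<2k$, some factor $j$ has a $12$-edge. If $j\neq i$, then $u_{j,3}=t_j<u_{j,1}\leq d_jk$, and Lemma \ref{moves}(a) applies. If $j=i$, then Lemma \ref{moves}(d) applies, because one of the triangles does not involve $i$. In both cases the diagram is not essential.
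\end{proof}

In what follows, an element of $P\otimes W$ is regarded as a polynomial $\hat g(x_0)$ in a fourth point $x_0$, with coefficients in $P$. The group $\SG_3$ acts on the coefficients only.

\begin{propos}\label{split} For each $g\in M_\mu$ there is $\hat g\in P_{\mu'}\otimes W$ such that
$$\hat g(x_c)=g,\qquad\hat g(x_b)=0\ \hbox{ for }b\in B,\qquad\sum_{\tau\in\SG_{\mu'}}\tau\hat g\in H_{\mu'}\otimes W.$$
\end{propos}

\begin{proof} The conditions are linear. By Lemma \ref{span} and Proposition \ref{cuts} we may therefore assume that $g=g_1g_2g_3\in[\Gamma]$, where $\Gamma$ has a cut $(A,C)$ and:
\begin{itemize}
\item $g_1$ is a product of elements of the pieces of $A$;
\item $g_2$ is a product of elements of the pieces outside $A\cup C$;
\item $g_3$ is a multihomogeneous multiple of a product of elements of the pieces of $C$.
\end{itemize}
Let $\hat g_1$ be obtained from $g_1$ by writing $x_0$ for $x_c$. By item 1 of Definition \ref{cut}, we can partially polarize $g_3$ with respect to $x_c$ to get a polynomial $\hat g_3$ such that $\hat g_3(x_c)=g_3$ and $\hat g:=\hat g_1g_2\hat g_3$ lies in $P_{\mu'}\otimes W$. Then $\hat g(x_c)=g$, and item 2 gives $\hat g(x_b)=0$ for $b\in B$.

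Neither operation lowers the order along the diagonal $\Delta_{ab}$ that does not involve $c$. For $b\neq c$, item 3 gives
$$\ord_{bc}g_2\geq2\mu_b-(2-\mu_c+\mu_b)_+ .$$
The right hand side equals $2\min(\mu'_b,\mu'_c)$ if $\mu'_b\neq\mu'_c$, and is one less if $\mu'_b=\mu'_c$. So the coefficients of $\hat g$ have the orders required in $M_{\mu'}$, except that they may fall short by one on pairs where the entries of $\mu'$ are equal. The same is then true for $\sum_{\tau\in\SG_{\mu'}}\tau\hat g$. This sum is $\SG_{\mu'}$-invariant, so Lemma \ref{even} supplies the missing unit.
\end{proof}

\section{The coordinate ring of the third secant variety}\label{ring}

\subsection{The decomposition}

We are now able to prove the converse of Proposition \ref{upper}.

\begin{propos}\label{onto} For every partition $\mu$, the map $R^\mu\to H_\mu$, $f\mapsto f_\mu$, is surjective. If $\mu\neq0$, so is its restriction to $R^\mu\cap(W\cdot R^{\mu'})$.
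\end{propos}

\begin{proof} We use induction on the size $m$ of $\mu$, the case $m=0$ being trivial. Let $g\in H_\mu$ and take $\hat g$ as in Proposition \ref{split}. By induction there is $F\in R^{\mu'}\otimes W$ with $F_{\mu'}=\sum_{\tau\in\SG_{\mu'}}\tau\hat g$. The components of $F$ indexed by the rearrangements of $\mu'$ then add up to $\sum_{\tau\in\SG_3}\tau\hat g$.

Let $f\in W\cdot R^{\mu'}$ be the image of $F$ under multiplication. If $\epsilon_1,\epsilon_2,\epsilon_3$ are the unit vectors of $\NN^3$, then
$$f_\nu=F_{\nu-\epsilon_1}(x_1)+F_{\nu-\epsilon_2}(x_2)+F_{\nu-\epsilon_3}(x_3),$$
where a term with a negative index is zero.

If $\nu\preceq\mu$, then $\nu-\epsilon_r\preceq\mu'$ for every $r$ with $\nu_r>0$. Indeed, subtracting $\epsilon_r$ does not increase any entry of the sorted triple. For $c=1$ this is enough, since $\mu'$ and $\mu$ have the same second and third parts. For $c=2$, $\mu'$ is the last partition of $m-1$ whose third part is at most $\mu_3$. For $c=3$, it is the last partition of $m-1$.

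Since $F\in R^{\mu'}\otimes W$, it follows that for $\nu\preceq\mu$ the polynomial $f_\nu$ is the part lying in $P_\nu$ of
\begin{equation}\label{sum}\sum_{\tau\in\SG_3}\tau\big(\hat g(x_1)+\hat g(x_2)+\hat g(x_3)\big).\end{equation}
We have $\hat g(x_c)=g$, and $\hat g(x_b)=0$ for $b\in B$. For any other index $b$ there are two possibilities.
\begin{itemize}
\item $\mu_b\leq\mu_c-2$. Then $\hat g(x_b)\in P_{\mu'+\epsilon_b}$ and $\mu\prec\mu'+\epsilon_b$, so this term does not contribute.
\item $\mu_b=0$ and $\mu_c=1$. Then $\hat g$ involves neither $x_b$ nor $x_c$, so $\hat g(x_b)=(bc)g$.
\end{itemize}
Hence, in the degrees $\nu\preceq\mu$, (\ref{sum}) agrees with a positive integer multiple of $\sum_{\tau\in\SG_3}\tau g$. As $g$ is $\SG_\mu$-invariant, we conclude that $f\in R^\mu$ and that $f_\mu$ is a positive integer multiple of $g$.
\end{proof}

\begin{theorem}\label{main} Let $X$ be any Segre-Veronese variety, and let $R$ be the homogeneous coordinate ring of $\sigma_3(X)$. The representation $S_\lambda V$ can occur in $R_m$ only if each $\lambda^i$ has size $d_im$ and at most three parts. In that case its multiplicity is
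\begin{equation}\label{formula}
m_\lambda=\sum_{\substack{\mu_1\geq\mu_2\geq\mu_3\geq0\\ \mu_1+\mu_2+\mu_3=m}}\dim\big(U_{\rho_1}\otimes\cdots\otimes U_{\rho_n}\otimes Z_\mu\big)^{SL_2},
\end{equation}
where $\rho_i$ and $\delta_c$ are the functions of $(\lambda,\mu)$ given in Definition \ref{degrees}, and
$$Z_\mu=\left\{\begin{array}{ll}
U_{\delta_1}\otimes U_{\delta_2}\otimes U_{\delta_3}&\hbox{if }\mu_1>\mu_2>\mu_3,\\
\Sym^2(U_{\delta_1})\otimes U_{\delta_3}&\hbox{if }\mu_1=\mu_2>\mu_3,\\
U_{\delta_1}\otimes\Sym^2(U_{\delta_3})&\hbox{if }\mu_1>\mu_2=\mu_3,\\
\Sym^3(U_{\delta_1})&\hbox{if }\mu_1=\mu_2=\mu_3.
\end{array}\right.$$
\end{theorem}

\begin{proof} The modules $R^\mu$ form a finite filtration of $R_m$. By Propositions \ref{upper} and \ref{onto} its successive quotients are the $H_\mu$. Hence $R_m\simeq\bigoplus_\mu H_\mu$ as a $G$-module. Now take $\SG_\mu$-invariants in Proposition \ref{sl2}.
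\end{proof}

\Obs The Hilbert function of $\sigma_3(X)$ is $\sum_\lambda m_\lambda\dim S_\lambda V$. The multiplicity of $S_\lambda V$ in $I(\sigma_3(X))$ is its multiplicity in $\Sym^mW$ minus $m_\lambda$. The terms of (\ref{formula}) are easy to evaluate. A term is zero if some $\rho_i$ or $\delta_c$ is negative. Otherwise it is the coefficient of $q^s$, with $2s=\sum_i\rho_i+\sum_c\delta_c$, in
$$(1-q)\prod_{i=1}^n(1+q+\cdots+q^{\rho_i})\prod\binom{\delta_c+r_c}{r_c}_q.$$
The last product has one Gaussian binomial for each distinct value $\mu_c$, and $r_c$ is the number of the entries of $\mu$ having that value.

\Ex Let $\mu_3=0$. A nonzero term requires $\lambda^i_3=0$ and $\lambda^i_2\leq d_i\mu_2$ for all $i$. Then all $\rho_i$ vanish, $\delta_3=0$ and $\delta_1=\delta_2=\sum_i\lambda^i_2-2\mu_2$. So these terms count the integers $\mu_2\leq m/2$ with
$$\max_i\frac{\lambda^i_2}{d_i}\leq\mu_2\leq\frac12\sum_i\lambda^i_2,$$
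the value $\mu_2=m/2$ being omitted when $\sum_i\lambda^i_2$ is odd. This is the multiplicity found in \cite{Ra} for $\sigma_2(X)$.

\Ex Take the Segre variety $\PP^2\times\PP^2\times\PP^2$ and $\lambda^1=\lambda^2=\lambda^3=(2,1,1)$. Only $\mu=(2,1,1)$ has nonnegative $\rho_i$, and for it $\rho_i=0$ and $\delta_c=2$. The module $U_2\otimes\Sym^2(U_2)=U_2\otimes(U_4\oplus U_0)$ has no invariants, so $m_\lambda=0$. Thus the copy of $S_\lambda V$ in $\Sym^4W$ lies in the ideal: it consists of Strassen's quartics (see \cite{LW}).

\Ex For the Segre variety $\PP^1\times\PP^2\times\PP^2$ the third secant variety is the whole space, so $m_\lambda$ is a Kronecker coefficient. Let $\lambda=((4,2),(3,2,1),(3,2,1))$. The partition $\mu=(3,2,1)$ contributes $\dim(U_1\otimes U_2\otimes U_2\otimes U_1)^{SL_2}=2$, the partition $\mu=(2,2,2)$ contributes $\dim(U_2\otimes U_1\otimes U_1)^{SL_2}=1$, and the others contribute nothing. The total is the known value $3$.

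\subsection{Two consequences}

The rational points of the moment polytope of $\sigma_3(X)$ are the $\lambda/m$ such that $m_{N\lambda}>0$ for some $N\geq1$. They can be described by polygon inequalities.

\begin{corol}\label{polytope} Suppose that each $\lambda^i$ has size $d_im$ and at most three parts. Then $m_{N\lambda}>0$ for some $N\geq1$ if and only if there are rational numbers $\mu_1\geq\mu_2\geq\mu_3\geq0$ with sum $m$ for which $\rho_1,\ldots,\rho_n,\delta_1,\delta_2,\delta_3$ are nonnegative and none of them exceeds the sum of the others.
\end{corol}

\begin{proof} By the Clebsch-Gordan rule, a tensor product of modules $U_r$ with $r\geq0$ has a nonzero invariant if and only if the sum of the indices is even and no index exceeds the sum of the others. The $\rho_i$ and $\delta_c$ are positively homogeneous in $(\lambda,\mu)$, so the condition is necessary by Theorem \ref{main}.

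Conversely, if it holds, then for a sufficiently divisible $N$ Proposition \ref{sl2} gives a nonzero $g\in M_{N\mu,N\lambda}$. Let $s$ be the order of $\SG_{N\mu}$. The product of the $\tau g$, $\tau\in\SG_{N\mu}$, is a nonzero highest weight vector of weight $sN\lambda$ in $H_{sN\mu}$. Hence $m_{sN\lambda}>0$.
\end{proof}

For $k\geq1$, let $J_k\subset R$ be the ideal spanned by the forms $f$ for which (\ref{components}) is divisible by $(p_1p_2p_3)^k$. These are the forms whose restriction to a general secant plane vanishes to order $k$ along the three secant lines.

\begin{corol}\label{ideals} The ideal $J_k$ is generated in degree $3k$.
\end{corol}

\begin{proof} It is zero in lower degrees. Let $0\neq f\in J_k$ have degree $m>3k$, and let $\mu$ be the first partition with $f_\mu\neq0$. Then $\mu_3\geq k$ and $\mu\neq(k,k,k)$, so $\mu'_3\geq k$ and $R^{\mu'}\subset J_k$. By Propositions \ref{upper} and \ref{onto}, we can subtract from $f$ an element of $W\cdot J_k$ so that the difference is zero or has a later first component. After finitely many steps we get $f\in W\cdot J_k$.
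\end{proof}

\Obs $J_1$ is the ideal of $\sigma_2(X)$ in $R$. The partial derivatives of an element of $I(\sigma_3(X))$ vanish on $\sigma_2(X)$, so Euler's formula gives $I(\sigma_3(X))\subset W\cdot I(\sigma_2(X))$. Hence the case $k=1$ recovers the result of \cite{Ra} that $I(\sigma_2(X))$ is generated by cubics.

\end{document}
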